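\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bd}{\mathbf{f}}
\newcommand{\RC}{R_{\mathrm{CAPM}}}

\begin{document}

\title{A Counting Proof of the Unal--Wagner Index Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unal and Wagner found the optimal groupcast index coding rate when each
source bit is either unknown to every decoder or unknown to at most two
of them. This covers every instance with three decoders. Their proof
rests on upper and lower bounds for multi-decoder rate-distortion. We
give a short proof that uses one counting argument and one Vandermonde
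matrix. It also yields an explicit zero-error code at exactly the optimal
rate and an exponential strong converse.
\end{abstract}

\section{Introduction}

In \emph{groupcast index coding}, an encoder holds a collection of
independent uniform bits and broadcasts one message to several decoders.
Each decoder already has some of the bits and demands some of the others.
A decoder may demand many bits, and a bit may be demanded by many
decoders. The question is how short the message can be when the encoder
codes over a long block of source realizations.

The problem goes back to Birk and Kol~\cite{birk} and is open in general.
Exact answers are known when some feature of the instance is restricted.
One can restrict the number of source components, as Arbabjolfaei
\emph{et al.}~\cite{arbabjolfaei} and Ong~\cite{ong} do. One can restrict
the number of decoders, as Yao and Jafar~\cite{yao} do: using a subspace
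decomposition and a linear program, they solve the harder three-decoder
problem in which demands and side information are arbitrary linear
functions. Or one can restrict the pattern of side information. The main
optimality theorem of Unal and Wagner~\cite[Theorem~3]{unal} is of this
last kind. It gives the optimal rate, for any number of bits and decoders,
when every bit is unknown either to all decoders or to at most two. It
also states that their heuristic, \emph{coded approximate partition
multicast (CAPM)}, attains this rate.

The proof in~\cite{unal} is the only one we know of for the full theorem.
Its converse starts from a single-letter lower bound for the
Heegard--Berger problem~\cite{berger}, which requires cardinality bounds
and a continuity lemma, and then eliminates the auxiliary random
variables. Its direct part invokes the multilevel random coding theorem
of Timo \emph{et al.}~\cite{timo}, with auxiliary random variables chosen
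by CAPM. Two long entropy computations then bring the bounds to a common
form.

We use neither rate-distortion bound. We partition the bits into groups,
add up the bits in each group, and send linear combinations of the sums
from which \emph{every} decoder recovers \emph{all} of the sums. The rate
is the largest number of groups unknown to a single decoder. For
Decoder~$i$, this number is at most the size of a set of bits that can be
read off from any code by running Decoder~$i$, then one other decoder,
and then the rest. So the two bounds agree, and no entropies need to be
compared.

Each ingredient has a precedent. The lower bound is a counting form of
the acyclic-subgraph bound of Bar-Yossef \emph{et al.}~\cite{baryossef}
and its groupcast version by Blasiak \emph{et al.}~\cite{blasiak}. Sums
over cliques and MDS codes both appear in~\cite{birk}, and applying an
MDS code to such sums is the local coloring scheme of Shanmugam, Dimakis,
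and Langberg~\cite{local,shanmugam}. The particular groups that we use
occur in the proof of Unal and Wagner, where they are spread over
messages of two levels. Our contribution is the observation that local
coloring with these groups is already optimal, together with the short
count that shows it. The same count evaluates the rate of CAPM. We do not
reprove the general Heegard--Berger bound of~\cite{unal}, since it is no
longer needed.

The paper is organized as follows. Section~\ref{sec:problem} fixes the
notation. Sections~\ref{sec:lower} and~\ref{sec:upper} prove a lower and
an upper bound for arbitrary instances, and Section~\ref{sec:optimality}
deduces the optimal rate. Section~\ref{sec:capm} shows that CAPM attains
it.

\section{Problem Formulation}
\label{sec:problem}

The source $\bS$ is a set of $s \ge 1$ independent uniform bits, and the
decoders are indexed by $[m]=\{1,\ldots,m\}$. Decoder~$i$ \emph{has} the
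bits in $\bY_i \subseteq \bS$, \emph{lacks} the others, and
\emph{demands} those in $\bd_i \subseteq \bS\setminus\bY_i$. As
in~\cite{unal}, bits that nobody demands are discarded, so
$\bS=\bd_1\cup\cdots\cup\bd_m$. We write $G_0$ for the set of bits that
every decoder lacks. Logarithms are to base two.

A \emph{realization} of block length $n$ is a tuple $x=(x_b)_{b\in\bS}$
with $x_b\in\{0,1\}^n$. All $2^{ns}$ realizations are equally likely.

\begin{definition}
In an $(n,M)$ \emph{code}, the encoder maps $x$ to one of $M$ messages,
and Decoder~$i$ estimates $(x_b)_{b\in\bd_i}$ as a function of the message
and $(x_b)_{b\in\bY_i}$. The \emph{rate} is $n^{-1}\log M$, and $P_e$ is
the probability that at least one estimate is wrong.
\end{definition}

\begin{definition}
The \emph{optimal rate} $R_{opt}$ is the infimum of those $R$ for which
there are codes of rate at most $R$ with $P_e\to0$ as $n\to\infty$.
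\end{definition}

Both bounds will be expressed through the sets
\begin{equation}
\label{eq:B}
B_{ij}=\bd_j\setminus(G_0\cup\bd_i\cup\bY_i), \qquad i,j\in[m].
\end{equation}
Thus $B_{ij}$ consists of the bits outside $G_0$ that Decoder~$j$ demands
and that Decoder~$i$ neither has nor demands. In particular,
$B_{ii}=\emptyset$. Let
\begin{equation}
\label{eq:R}
R_i=|G_0\cup\bd_i|+\max_{j\in[m]}|B_{ij}|,
\qquad
R^*=\max_{i\in[m]}R_i .
\end{equation}

\section{Lower Bound by Counting}
\label{sec:lower}

\begin{proposition}
\label{prop:lower}
For any instance, every $(n,M)$ code satisfies $1-P_e\le M2^{-nR^*}$.
Hence $R_{opt}\ge R^*$.
\end{proposition}

\begin{proof}
Choose $i$ and $j$ so that $T=G_0\cup\bd_i\cup B_{ij}$ has $R^*$ elements.
Let $x$ and $x'$ be realizations on which all decoders succeed, and
suppose that they produce the same message and agree outside $T$. If they
agree on some $\bY_k$, then Decoder~$k$ receives the same input in both
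cases, so they agree on $\bd_k$. We use this three times.
\begin{enumerate}
\item Since $\bY_i\cap T=\emptyset$, they agree on $\bY_i$, and hence on
$\bd_i$.
\item Since $\bY_j\cap T\subseteq\bd_i$, they agree on $\bY_j$, and hence
on $\bd_j\supseteq B_{ij}$.
\item They now agree outside $G_0$, hence on every $\bY_k$, and hence on
every $\bd_k$.
\end{enumerate}
Thus $x=x'$. A successful realization is therefore determined by its
message and its values outside $T$, so at most $M2^{n(s-R^*)}$ of the
$2^{ns}$ realizations are successful.
\end{proof}

\section{Achievable Scheme by Grouping}
\label{sec:upper}

\begin{definition}
A partition of $\bS$ into \emph{groups} is \emph{admissible} if every
decoder that demands a bit has all of the other bits in that bit's group.
A group is \emph{unknown} to a decoder if the decoder lacks at least one
of its bits.
\end{definition}

The next result is a special case of the local coloring bound. We include
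its proof for completeness.

\begin{proposition}[cf.~{\cite[Theorem~1]{shanmugam}}]
\label{prop:upper}
Suppose that an admissible partition has at most $r$ groups unknown to
each decoder. Then for every $n$ with $2^n\ge s$ there is an $(n,2^{nr})$
code with $P_e=0$.
\end{proposition}

\begin{proof}
Identify $\{0,1\}^n$ with the field $\mathbb{F}_{2^n}$, and assign
distinct field elements $\lambda_C$ to the groups $C$. With
$z_C=\sum_{b\in C}x_b$ and $0^0=1$, the encoder sends the $r$ field
elements
\[
\sum_C \lambda_C^{\,\ell}\, z_C, \qquad \ell=0,\ldots,r-1 .
\]
Each decoder subtracts the terms of the groups that it has in full. This
leaves $u\le r$ unknowns $z_C$, for which the first $u$ equations form an
invertible Vandermonde system. The decoder thus learns every $z_C$. By
admissibility, it obtains each demanded $x_b$ by subtracting the other
members of the group from their sum.
\end{proof}

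\section{Optimality Result}
\label{sec:optimality}

\begin{theorem}[cf.~{\cite[Theorem~3]{unal}}]
\label{thm:main}
Suppose that every bit outside $G_0$ is lacked by at most two decoders.
Then
\[
R_{opt}=R^*=\max\{R_1,\ldots,R_m\}.
\]
Moreover, rate $R^*$ is attained with zero error whenever $2^n\ge s$, and
every code of rate $R<R^*$ has $P_e\ge1-2^{-n(R^*-R)}$.
\end{theorem}

With three or fewer decoders the hypothesis always holds, which gives the
following.

\begin{corollary}
Every instance with $m\le3$ has $R_{opt}=R^*$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, it is enough to
find an admissible partition in which at most $R_i$ groups are unknown to
Decoder~$i$, for each $i$.

A bit of $B_{ij}$ lies outside $G_0$ and is lacked by the two distinct
decoders $i$ and $j$. By the hypothesis,
\begin{equation}
\label{eq:key}
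\text{a bit of $B_{ij}$ is lacked by exactly $i$ and $j$, and is demanded
by $j$ alone.}
\end{equation}
In particular, the sets $B_{ij}$ are pairwise disjoint. List each of them
in any order, and for $1\le t\le\max_j|B_{ij}|$ form the group
\[
C_{it}=\{\text{the $t$th bit of }B_{ij} : j\in[m],\ |B_{ij}|\ge t\}.
\]
Make each remaining bit a group by itself. This partition is admissible
by~(\ref{eq:key}): the member of $C_{it}$ taken from $B_{ij}$ is demanded
only by Decoder~$j$, which has the members taken from $B_{ik}$ for
$k\ne j$.

A group unknown to Decoder~$i$ contains a bit $b\notin\bY_i$. Either
$b\in G_0\cup\bd_i$, which accounts for at most $|G_0\cup\bd_i|$ groups,
or else $b\in B_{ij}$ for a decoder $j$ that demands $b$. In the second
case the group is one of the $\max_j|B_{ij}|$ groups $C_{it}$. The total
is at most $R_i$.
\end{proof}

\begin{remark}
The numbers $R_i$ are the same as those in~\cite[Theorem~3]{unal}. Let
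$f_{j\{i,j\}}$ be the set of bits lacked by exactly $i$ and $j$ and
demanded by $j$ alone, and let
$\bd_j'=\bd_j\setminus\bigcup_{k\ne j}f_{j\{k,j\}}$. The expression given
there is
\begin{equation}
\label{eq:UW}
H\big(\bd_i,(\bd_j')_{j\ne i}\,\big|\,\bY_i\big)
+\max_{j\ne i}|f_{j\{i,j\}}| .
\end{equation}
The entropy is the number of bits of $\bd_i\cup\bigcup_{j\ne i}\bd_j'$
outside $\bY_i$. If $m\ge3$, then $f_{j\{i,j\}}=B_{ij}$. The bits outside
$\bY_i$ are those of $G_0\cup\bd_i$, all of which are counted, and those
of the sets $B_{ij}$, none of which is. So~(\ref{eq:UW}) equals $R_i$. If
$m\le2$, both expressions equal $|\bS\setminus\bY_i|$, with an empty
maximum read as zero.
\end{remark}

\begin{remark}
The hypothesis was used only to obtain~(\ref{eq:key}). The theorem
therefore still holds if the source also contains bits that are lacked by
any number of decoders and demanded by all of those decoders, since such
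bits lie in no $B_{ij}$.
\end{remark}

\begin{example}
Let $m=3$ and let $B_{ij}=\{b_{ij}\}$ for $i\ne j$. Let each Decoder~$i$
also demand a bit $p_i$ that the other two have. The nine bits form six
groups, with sums
\[
b_{12}\oplus b_{13},\quad b_{21}\oplus b_{23},\quad b_{31}\oplus b_{32},
\quad p_1,\quad p_2,\quad p_3 .
\]
Four of these are unknown to each decoder, so four linear combinations
suffice. In the lower bound one can take
$T=\{p_1,b_{21},b_{31},b_{12}\}$. Hence $R_{opt}=4$.
\end{example}

\section{CAPM: The Same Groups on Two Levels}
\label{sec:capm}

It remains to prove the last assertion of~\cite[Theorem~3]{unal}, that
CAPM attains the optimal rate. CAPM builds a vector $U_I$ for each
nonempty $I\subseteq[m]$, and its rate is
\begin{equation}
\label{eq:capm}
\RC=\sum_{I}\max_{k\in I}H(U_I|\bY_k).
\end{equation}
We recall its three steps. The tie-breaking rules of Step~2 are omitted
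because they play no role here.

\textbf{Step 1:} The bits of $G_0$ go into $U_{[m]}$. Any other bit goes
into $U_I$, where $I$ is the set of decoders that have it or demand it.

\textbf{Step 2:} The sets $I\ne[m]$ are treated in order of increasing
size. While $H(U_I|\bY_k)$ is not constant over $k\in I$, take a bit of
$U_I$ that a minimizing decoder has and a maximizing decoder lacks, and
move it to some $U_J$ with $J\supset I$ and $|J|=|I|+1$. Moved bits are
called \emph{excess}.

\textbf{Step 3:} Two excess entries of a vector may be replaced by their
XOR if they come from the same vector of Step~1 and every decoder that
demands a bit of either entry has all bits of the other. The XOR counts
as an excess entry with the same origin. This is repeated for as long as
possible.

The description in~\cite{unal} leaves the order of the merges in Step~3
open. We extend one entry as far as possible before starting another.
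This produces the XORs of excess bits used in the proof in~\cite{unal},
and Example~\ref{ex:order} shows that some such convention is necessary.

\begin{proposition}
\label{prop:capm}
Under the hypothesis of Theorem~\ref{thm:main}, $\RC=R_{opt}$.
\end{proposition}

\begin{proof}
If $m=1$, both sides equal $s$, so let $m\ge2$. By~(\ref{eq:key}), Step~1
puts $\bigcup_jB_{ij}$ into $U_{[m]\setminus\{i\}}$. All bits that lie in
no $B_{ij}$ go into $U_{[m]}$. Within $U_{[m]\setminus\{i\}}$,
Decoder~$j\ne i$ lacks exactly the bits of $B_{ij}$. So Step~2 repeatedly
moves a bit to $U_{[m]}$ from a set $B_{ij}$ with the most bits left,
until each has $\mu_i=\min_{j\ne i}|B_{ij}|$ left. In Step~3, two entries
from $U_{[m]\setminus\{i\}}$ can be merged exactly when no $B_{ij}$
contributes to both. So each completed entry takes one excess bit from
every $B_{ij}$ that still has one.

List each $B_{ij}$ with its unmoved bits first, followed by its excess
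bits in the order in which Step~3 uses them. Form the partition in the
proof of Theorem~\ref{thm:main} from these lists. Then
$U_{[m]\setminus\{i\}}$ consists of the bits of the groups $C_{it}$ with
$t\le\mu_i$, and it contributes $\mu_i$ to~(\ref{eq:capm}). These
$\mu=\sum_i\mu_i$ groups are unknown to every decoder. The entries of
$U_{[m]}$ are the sums of the remaining groups, one for each group.

Let $r_k$ be the number of groups unknown to Decoder~$k$. Since the groups
are disjoint, $H(U_{[m]}|\bY_k)=r_k-\mu$, and so $\RC=\max_kr_k$. This is
at least $R_{opt}$ by Proposition~\ref{prop:upper}, and at most
$R^*=R_{opt}$ by the count in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
\label{ex:order}
Let $m=5$. Suppose that the source consists of two bits in each of
$B_{12}$, $B_{13}$, and $B_{14}$, and, for each of Decoders~$1$ and~$5$,
one demanded bit that all other decoders have. Then $R_{opt}=R_1=3$. Since
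$B_{15}$ is empty, all six bits of $B_{12}\cup B_{13}\cup B_{14}$ are
excess. Our convention merges them into two XORs of three bits, which
gives rate~$3$. An unrestricted order could instead form three XORs of
two bits, one for each pair of these sets. No further merge would be
possible, and the rate would be~$4$.
\end{example}

\end{document}
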